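\documentclass[12pt,a4paper]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,latexsym,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\G}{{\mathbb G}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Mat}{{\mathbb M}}
\newcommand{\vnten}{\overline\otimes}
\newcommand{\proten}{\widehat\otimes}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Mcb}{M^l_{cb}(L^1(\hat\G))}

\begin{document}

\title{Completely bounded multipliers and amenability\\ of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a locally compact quantum group $\G$ is amenable if and only if the canonical map from $C_0^u(\hat\G)^*$ to the completely bounded multipliers of $L^1(\hat\G)$ is a complete isomorphism. It is enough that this map be completely bounded below on $L^1(\hat\G)$. When the scaling group is trivial, and so for every Kac algebra, the Banach space structure suffices: $\G$ is amenable exactly when every completely bounded multiplier is a linear combination of completely positive ones. For locally compact groups this is an unpublished theorem of Losert, of which we obtain a short proof. For arbitrary $\G$, the same criterion is valid when applied to $\G\times SU(2)$. We make no assumption of discreteness, unimodularity, coamenability or separability.

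\smallskip
\noindent\emph{MSC classification (2020):} 43A07, 43A22, 43A30, 46L07, 46L67, 46L89.
\end{abstract}

\section{Introduction}

The amenability of a locally compact group $G$ can be read from the multipliers of its Fourier algebra $A(G)$. Each coefficient of a unitary representation is a completely bounded multiplier, so the Fourier--Stieltjes algebra $B(G)$ is contained in $M_{cb}A(G)$. The two algebras are equal when $G$ is amenable. They differ for free groups, and this difference is what allows non-amenable groups to be weakly amenable, see \cite{dch}. Bo\.zejko showed in \cite{boz} that they differ for every non-amenable discrete group. For general $G$, Losert proved the corresponding statement for bounded multipliers in \cite{los}. He later obtained the stronger statement for completely bounded multipliers, in work which to our knowledge remains unpublished; see the account in \cite[Section~1]{daws}.

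For a locally compact quantum group $\G$, the parts of $A(G)$ and $B(G)$ are played by $L^1(\hat\G)$ and $C_0^u(\hat\G)^*$, and there is a canonical injective complete contraction
\[ j: C_0^u(\hat\G)^* \rightarrow \Mcb. \]
The structure of the algebra on the right was studied in \cite{hnr,jnr}, and the approximation properties of $\G$ are defined in terms of it, see \cite{dkv}. Daws proved in \cite{daws} that $j$ maps the positive functionals onto the completely positive multipliers. Thus $j$ is surjective precisely when each completely bounded multiplier is a linear combination of completely positive multipliers. Crann showed in \cite{crann} that $j$ is a surjective complete isometry when $\G$ is amenable. A converse, extending Bo\.zejko's theorem, was obtained for discrete Kac algebras by Kraus and Ruan in \cite{kr}.

The aim of this paper is to prove a converse for all locally compact quantum groups. We show in Theorem~\ref{thm:main} that \emph{$\G$ is amenable as soon as $j$ restricts to a complete isomorphism of $L^1(\hat\G)$ onto its image}. So the completely bounded norm of the inverse of this restriction is either $1$ or $\infty$. If the scaling group is trivial, then we need no matrix norms on the multiplier algebra. In this case Theorem~\ref{thm:kac} says that \emph{$\G$ is amenable if and only if the completely positive multipliers span $\Mcb$, if and only if $j(L^1(\hat\G))$ is closed}. This covers every Kac algebra, and so includes the theorems of Bo\.zejko, of Losert, and of Kraus and Ruan. For arbitrary $\G$, we deduce that amenability is equivalent to the spanning property for $\G\times SU(2)$. We do not know whether the factor $SU(2)$ can always be omitted.

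The proof has two halves. If $\G$ is not amenable, we find a non-scalar $p\in L^\infty(\G)$ which, at infinity, behaves like a projection that is invariant under all translations at once. Coefficients of the regular representation which pass from the $p$ side to the $1-p$ side then have small multiplier norm. The element $p$ comes from Hamana's construction of the Furstenberg boundary, \cite{ham}; see \cite{kksv} for the case of discrete quantum groups. The norm estimate splits a kernel into a part with small rows and a part with small columns, as in \cite{boz}.

The second half is to show that these coefficients cannot all be small in $L^1(\hat\G)$. For a discrete group, such lower bounds come from random signs. In their place we study the bilinear forms
\[ B(y,a) = (ywa\xi|\zeta) \qquad (y\in L^\infty(\hat\G),\ a\in L^\infty(\G)'), \]
where $w$ is an operator on $L^2(\G)$. The Grothendieck inequalities of \cite{haa,hm} show that if $B$ is small, then so is its tensor product with a transposed copy of itself. We evaluate this tensor product at two copies of the multiplicative unitary. For suitable $w,\xi$ and $\zeta$ the result is a value of a self-polar form, in the sense of \cite{wor}, and it has a lower bound which is uniform under translation. For a related use of self-polar forms, with no quantum group present, see \cite{bmo}.

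Section~\ref{sec:qg} fixes our conventions and proves two lemmas about slices of the multiplicative unitary. In Section~\ref{sec:mult} we recall what is known about $j$, and prove the norm estimate for multipliers. Section~\ref{sec:boundary} constructs $p$, and Section~\ref{sec:forms} treats the forms $B$. The main theorems are proved in Section~\ref{sec:main}.

We end with some notation. Inner products $(\cdot|\cdot)$ are linear on the left. We set $\omega_{\xi,\eta}(T)=(T\xi|\eta)$, $\omega_\xi=\omega_{\xi,\xi}$ and $\theta_{\xi,\eta}(\gamma)=(\gamma|\eta)\xi$. The identity map is $\iota$, the flip on a tensor square of Hilbert spaces is $\Sigma$, and $\Mat_n$ is the algebra of complex $n\times n$ matrices. The symbols $\vnten$ and $\proten$ denote the von Neumann algebraic and the operator space projective tensor products. We use leg numbering notation, and follow \cite{er} for operator spaces.

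\section{Locally compact quantum groups}\label{sec:qg}

The facts which we recall here can be found in \cite{kv,kvvn}. Let $\G$ be a locally compact quantum group, with coproduct $\Delta$ and left Haar weight $\varphi$. We abbreviate
\[ M=L^\infty(\G), \qquad \hat M=L^\infty(\hat\G), \qquad H=L^2(\G). \]
The predual $L^1(\G)$ of $M$ has the product $\omega\mu=(\omega\otimes\mu)\Delta$. For $\mu\in L^1(\G)$ let $T_\mu=(\iota\otimes\mu)\Delta$, a normal map on $M$. We say that $\G$ is \emph{amenable} if $M$ has a state $m$ with $m\circ T_\mu=\mu(1)m$ for all $\mu\in L^1(\G)$. Composing with the unitary antipode $R$ shows that this is equivalent to the existence of a left invariant state.

Let $\Lambda:\mathfrak n_\varphi\rightarrow H$ be the GNS map, $J$ the modular conjugation, and $\mc P\subseteq H$ the natural positive cone. Each normal functional on $M$ is a vector functional. Each normal state is $\omega_\xi$ for a unique $\xi\in\mc P$, and then $J\xi=\xi$. As for any normal semifinite faithful weight,
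\begin{equation}\label{eq:right}
cJ\Lambda(b) = JbJ\Lambda(c) \qquad (b,c\in\mathfrak n_\varphi).
\end{equation}
The multiplicative unitary $W\in M\vnten\hat M$ is determined by
\begin{equation}\label{eq:W}
(\omega\otimes\iota)(W^*)\Lambda(c) = \Lambda\big((\omega\otimes\iota)\Delta(c)\big) \qquad (\omega\in L^1(\G),\ c\in\mathfrak n_\varphi).
\end{equation}
We have $\Delta(x)=W^*(1\otimes x)W$ and $\hat\Delta(y)=\Sigma W(y\otimes1)W^*\Sigma$. The operators $\lambda(\omega)=(\omega\otimes\iota)(W)$ are dense in the C$^*$-algebra $C_0(\hat\G)$, which acts non-degenerately on $H$. The dual Haar weight $\hat\varphi$ has a GNS map $\hat\Lambda$ into $H$ with the following property: if $\omega(c^*)=(\beta|\Lambda(c))$ for all $c\in\mathfrak n_\varphi$, then $\lambda(\omega)\in\mathfrak n_{\hat\varphi}$ and $\hat\Lambda(\lambda(\omega))=\beta$. Its modular conjugation $\hat J$ satisfies $R(x)=\hat Jx^*\hat J$, and
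\begin{equation}\label{eq:J}
J\hat MJ=\hat M, \qquad (\hat J\otimes J)W(\hat J\otimes J)=W^*.
\end{equation}
The unitary $V=(\hat J\otimes\hat J)\Sigma W^*\Sigma(\hat J\otimes\hat J)$ satisfies $\Delta(x)=V(x\otimes1)V^*$. Finally, $M\cap\hat M'=\C1$; see also \cite[Section~2]{daws}.

We shall need a supply of smoothing operators in $\hat M'$. Define
\[ \mc R=\big\{ \hat J\lambda(\omega_{\gamma,J\Lambda(b)})\hat J : \gamma\in H,\ b\in\mathfrak n_\varphi \big\}. \]
The functionals appearing here are dense in $L^1(\G)$, so $\mc R$ is norm dense in $\hat JC_0(\hat\G)\hat J$.

\begin{lemma}\label{lem:smooth}
For each $r\in\mc R$ there are $\zeta_r\in H$ and a positive $\nu_r\in L^1(\G)$ such that:
\begin{enumerate}
\item $\lambda(\omega_{\xi,J\Lambda(c)})\zeta_r = rJc^*J\xi$ for all $\xi\in H$ and $c\in\mathfrak n_\varphi$;
\item $(1\otimes r)^*Y(1\otimes r)\leq(\iota\otimes T_{\nu_r})(Y)$ for all positive $Y\in M\vnten M$.
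\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{eq:right}), $\omega_{\xi,J\Lambda(c)}(x^*)=(Jc^*J\xi|\Lambda(x))$ for $x\in\mathfrak n_\varphi$. So $y=\lambda(\omega_{\xi,J\Lambda(c)})$ lies in $\mathfrak n_{\hat\varphi}$, with $\hat\Lambda(y)=Jc^*J\xi$. In particular $\hat Jr\hat J\in\mathfrak n_{\hat\varphi}$, and we set $\zeta_r=\hat J\hat\Lambda(\hat Jr\hat J)$. Formula (\ref{eq:right}) for the weight $\hat\varphi$ gives $y\zeta_r=r\hat\Lambda(y)$, which is (1).

From the definition of $V$ we get $\hat J\lambda(\omega_{\beta,\gamma})\hat J=(\iota\otimes\omega_{\hat J\beta,\hat J\gamma})(V^*)$. Hence $r=(\iota\otimes\omega_{\gamma_1,\gamma_2})(V^*)$ for some vectors $\gamma_1,\gamma_2$, and we may suppose that $\|\gamma_2\|\leq1$. With $\nu_r=\omega_{\gamma_1}$,
\[ (1\otimes r)^*Y(1\otimes r) = (\iota\otimes\iota\otimes\nu_r)\big(V_{23}(Y\otimes\theta_{\gamma_2,\gamma_2})V_{23}^*\big) \leq (\iota\otimes\iota\otimes\nu_r)\big(V_{23}Y_{12}V_{23}^*\big). \]
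The right hand side is $(\iota\otimes T_{\nu_r})(Y)$.
\end{proof}

The next lemma is the only point at which the scaling group enters.

\begin{lemma}\label{lem:kac}
Suppose that the scaling group of $\G$ is trivial. Then, for $\beta,\gamma\in H$,
\[ (\iota\otimes\omega_{\beta,\gamma})(W)^*=(\iota\otimes\omega_{J\beta,J\gamma})(W), \qquad \lambda(\omega_{\beta,\gamma})^*=\lambda(\omega_{\hat J\beta,\hat J\gamma}). \]
\end{lemma}
\begin{proof}
The antipode equals $R$, so $(\iota\otimes\omega)(W^*)=R((\iota\otimes\omega)(W))$ for all $\omega\in L^1(\hat\G)$. Therefore
\[ (\iota\otimes\omega_{\beta,\gamma})(W)^* = R\big((\iota\otimes\omega_{\gamma,\beta})(W)\big) = \hat J(\iota\otimes\omega_{\beta,\gamma})(W^*)\hat J, \]
and the first formula follows from (\ref{eq:J}). The same relation gives $(\omega_{\gamma,\beta}\otimes\iota)(W^*)=\lambda(\omega_{\gamma,\beta}\circ R)$. As $\omega_{\gamma,\beta}\circ R=\omega_{\hat J\beta,\hat J\gamma}$, this is the second formula.
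\end{proof}

\section{Norms of multipliers}\label{sec:mult}

We write $\Mcb$ for the space of completely bounded maps $L$ on $L^1(\hat\G)$ which satisfy $L(\omega_1\omega_2)=L(\omega_1)\omega_2$. It carries the operator space structure of $\mc{CB}(L^1(\hat\G))$. Such a multiplier is \emph{completely positive} if its adjoint is completely positive on $\hat M$. The algebra $L^1(\hat\G)$ sits completely isometrically, as an ideal, in the dual of the universal C$^*$-algebra $C_0^u(\hat\G)$. Left multiplication therefore defines a complete contraction $j:C_0^u(\hat\G)^*\rightarrow\Mcb$. We quote two results about this map.

\begin{theorem}[Daws, {\cite[Section~5]{daws}}]\label{thm:daws}
The map $j$ is injective, and takes the positive functionals on $C_0^u(\hat\G)$ onto the completely positive left multipliers of $L^1(\hat\G)$.
\end{theorem}

\begin{theorem}[Crann, {\cite[Section~5]{crann}}]\label{thm:crann}
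If $\G$ is amenable, then $j$ is a surjective complete isometry.
\end{theorem}

The unitary antipode exchanges left and right multipliers, so the choice of side in these statements is immaterial.

An $n\times n$ matrix over $L^1(\hat\G)$ is the same thing as a normal linear map $\omega:\hat M\rightarrow\Mat_n$. Its norm is $\|\omega\|_{cb}$, while the norm of its image under $j$ is $\|(\omega\otimes\iota)\hat\Delta\|_{cb}$. We are therefore interested in the inequality
\begin{equation}\label{eq:hyp}
\|\omega\|_{cb}\leq C\,\|(\omega\otimes\iota)\hat\Delta\|_{cb} \qquad (\omega:\hat M\rightarrow\Mat_n \text{ normal}).
\end{equation}
This holds for $n=1$ and some $C$ if and only if $j(L^1(\hat\G))$ is closed. It holds for all $n$, with a single $C$, if and only if $j$ is a complete isomorphism of $L^1(\hat\G)$ onto its image.

Let $H_0$ be a Hilbert space. For a linear map $\alpha:\C^n\rightarrow H\otimes H_0$, and $f\in M$, put
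\[ |\alpha|_f=\|(\Delta(f)\otimes1)(1\otimes\alpha)\|, \]
the norm of an operator from $H\otimes\C^n$ to $H\otimes H\otimes H_0$. For a group, and a single vector $\alpha$, this is the supremum of $\|f'\alpha\|$ over the left translates $f'$ of $f$. We shall use (\ref{eq:hyp}) only through the following.

\begin{proposition}\label{prop:split}
Suppose that (\ref{eq:hyp}) holds for some $n$ and $C$. Let $\alpha,\beta:\C^n\rightarrow H\otimes H_0$ be linear, and define $\omega(y)=\beta^*(y\otimes1)\alpha$ for $y\in\hat M$. Then, for every self-adjoint $p\in M$,
\[ \|\omega\|_{cb}\leq C\big( |\alpha|_{1-p}\,\|\beta\| + \|\alpha\|\,|\beta|_p \big). \]
\end{proposition}
\begin{proof}
Let $J_n$ be complex conjugation on $\C^n$, and set $\omega'(y)=J_n\omega(JyJ)J_n$. This is a normal linear map with $\|\omega'\|_{cb}=\|\omega\|_{cb}$. Up to the order of the tensor factors, $(\omega'\otimes\iota)\hat\Delta(y)$ equals
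\[ (\iota\otimes\omega')\big(W(y\otimes1)W^*\big) = (\hat J\otimes J_n)\,\Phi(\hat Jy\hat J)\,(\hat J\otimes J_n), \]
by (\ref{eq:J}), where $\Phi(x)=(\iota\otimes\omega)(W^*(x\otimes1)W)$ for $x\in\mc B(H)$. Applying (\ref{eq:hyp}) to $\omega'$ gives $\|\omega\|_{cb}\leq C\|\Phi\|_{cb}$.

Put $\alpha'=W_{12}(1\otimes\alpha)$ and $\beta'=W_{12}(1\otimes\beta)$. As $p_2=1\otimes p\otimes1$ commutes with $x_1=x\otimes1\otimes1$,
\[ \Phi(x)=\beta'^*x_1\alpha' = \beta'^*\,x_1\,(1-p_2)\alpha' + (p_2\beta')^*\,x_1\,\alpha'. \]
Since $(1\otimes p)W=W\Delta(p)$, we have $\|(1-p_2)\alpha'\|=|\alpha|_{1-p}$ and $\|p_2\beta'\|=|\beta|_p$. This gives the required bound on $\|\Phi\|_{cb}$.
\end{proof}

\section{Projections at infinity}\label{sec:boundary}

In this section we produce the element $p$ to which Proposition~\ref{prop:split} will be applied.

For a state $m$ on $M$, not necessarily normal, define a unital completely positive map $\Theta_m$ on $M$ by
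\[ \mu(\Theta_m(x))=m(T_\mu(x)) \qquad (x\in M,\ \mu\in L^1(\G)). \]
When $m$ is normal, $\Theta_m=(m\otimes\iota)\Delta$. Coassociativity gives $T_{\nu\mu}=T_\nu T_\mu$, and hence $\Theta_mT_\mu=T_\mu\Theta_m$. It follows that $\Theta_m\Theta_{m'}=\Theta_{m\circ\Theta_{m'}}$. So the set $\mc S$ of all these maps is a convex semigroup. We give it the point $\sigma$-weak topology. Then $m\mapsto\Theta_m$ is weak$^*$-continuous, and so $\mc S$ is compact.

The following is Hamana's rigidity property. The argument is a standard one for compact convex semigroups, compare \cite{mar}.

\begin{lemma}\label{lem:rigid}
There is an idempotent $E\in\mc S$ with $E\Theta E=E$ for every $\Theta\in\mc S$.
\end{lemma}
\begin{proof}
By Zorn's Lemma, $\mc S$ contains a minimal non-empty closed convex left ideal $\mc I$. Let $\Psi\in\mc I$. The map $\Theta\mapsto\Theta\Psi$ is continuous and affine, and takes $\mc I$ into itself, so it has a fixed point in $\mc I$. Its fixed points in $\mc I$ form a closed convex left ideal, which must be all of $\mc I$. Thus, for any $E\in\mc I$, we have $E\Psi=E$ for all $\Psi\in\mc I$. Now take $\Psi=E$, and $\Psi=\Theta E$ for $\Theta\in\mc S$.
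\end{proof}

\begin{proposition}\label{prop:cut}
Suppose that $\G$ is not amenable. There are $p\in M\setminus\C1$ with $0\leq p\leq1$, and a net $(\omega_i)$ of normal states on $M$, such that:
\begin{enumerate}
\item $\Theta_{\omega_i}(p)\rightarrow p$ $\sigma$-weakly;
\item $\|(\iota\otimes\omega_i\mu)(Z)\|\rightarrow0$ for each $\mu\in L^1(\G)$, where
\[ Z=(1\otimes p)\Delta(1-p)(1\otimes p)+(1\otimes(1-p))\Delta(p)(1\otimes(1-p)). \]
\end{enumerate}
\end{proposition}
\begin{proof}
Take $E=\Theta_{m_0}$ from Lemma~\ref{lem:rigid}, and let $X=E(M)$. If $X=\C1$, then $E$ is a state commuting with every $T_\mu$, and $\G$ is amenable. So $X\neq\C1$.

By \cite[Theorem~3.1]{ce} and its proof, $X$ is a C$^*$-algebra for the product $x\circ x'=E(xx')$, with the involution and order inherited from $M$. Furthermore,
\begin{equation}\label{eq:ce}
E(xb)=x\circ E(b), \qquad E(bx)=E(b)\circ x \qquad (x\in X,\ b\in M).
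\end{equation}
If a bounded increasing net in $X$ has supremum $s$ in $M$, then $E(s)$ is its supremum in $X$. So $X$ is monotone complete, and is therefore the closed linear span of its projections, see \cite{sw}. Choose a projection $p\neq0,1$ of $X$. As an element of $M$, it is non-scalar and satisfies $0\leq p\leq1$.

For a state $m$ on $M$ put
\[ z_m=p\,\Theta_m(1-p)\,p+(1-p)\,\Theta_m(p)\,(1-p), \]
so that $m((\iota\otimes\nu)(Z))=\nu(z_m)$ for all $\nu\in L^1(\G)$. Lemma~\ref{lem:rigid} gives $E\Theta_m(p)=p$. Hence, by (\ref{eq:ce}),
\[ E(z_m)=p\circ(1-p)\circ p+(1-p)\circ p\circ(1-p)=0. \]
Let $(\nu_k)$ be a net of normal states converging weak$^*$ to $m_0$. For $\mu\in L^1(\G)$ and any state $m$,
\[ m\big((\iota\otimes\nu_k\mu)(Z)\big)=\mu\big(\Theta_{\nu_k}(z_m)\big)\rightarrow\mu(E(z_m))=0. \]
That is, $(\iota\otimes\nu_k\mu)(Z)\rightarrow0$ in the weak topology of the Banach space $M$.

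Let $i=(F,k_0,\epsilon)$ consist of a finite set $F\subseteq L^1(\G)$, an index $k_0$ and $\epsilon>0$. By Mazur's Theorem, applied in $M^F$, there is a convex combination $\omega_i$ of the states $\nu_k$ with $k\geq k_0$ such that $\|(\iota\otimes\omega_i\mu)(Z)\|<\epsilon$ for all $\mu\in F$. The resulting net satisfies (2). It still converges weak$^*$ to $m_0$, and so $\Theta_{\omega_i}(p)\rightarrow E(p)=p$.
\end{proof}

For a free group on two generators, one may think of $\omega_i$ as the uniform measure on a large sphere, and of $p(t)$ as the limiting probability that $st$ ends in a given letter, when $s$ is chosen at random from that sphere.

\section{Bilinear forms and the multiplicative unitary}\label{sec:forms}

Given a unit vector $\xi\in\mc P$, a vector $\zeta\in H$ and an operator $w\in\mc B(H)$, define
\[ B_{w,\xi,\zeta}(y,a)=(ywa\xi|\zeta) \qquad (y\in\hat M,\ a\in M'). \]
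We shall bound the norm of this form from below, by estimating a certain trace in two ways.

Identify $H\otimes H$ with the Hilbert--Schmidt operators on $H$ by the unitary $\beta\otimes\alpha\mapsto\theta_{\alpha,J\beta}$. Then left multiplication by $x\in\mc B(H)$ corresponds to $1\otimes x$, and taking adjoints corresponds to the anti-unitary involution $\mc J=\Sigma(J\otimes J)$. Let $K_{\xi,\zeta}$ be the Hilbert--Schmidt operator which corresponds to $W(\xi\otimes\zeta)$. Explicitly,
\begin{equation}\label{eq:K}
K_{\xi,\zeta}\,\eta=\lambda(\omega_{\xi,J\eta})\zeta \qquad (\eta\in H).
\end{equation}
The trace in question is $\Tr((w^*K_{\xi,\zeta})^2)$.

\subsection{An upper bound from the Grothendieck inequalities}

Let $B$ be a bilinear form on a pair of C$^*$-algebras. Besides its usual norm $\|B\|$, we need two others. The \emph{jointly completely bounded} norm $\|B\|_{jcb}$ is the supremum of the norms of the matrices $[B(y_{gh},a_{kl})]\in\Mat_m\otimes\Mat_n$, where $[y_{gh}]$ and $[a_{kl}]$ are contractions of arbitrary sizes $m$ and $n$. The norm $\|B\|_h$, dual to the Haagerup tensor norm, is the minimum of $\|w\|\|\xi\|\|\zeta\|$ over all expressions
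\begin{equation}\label{eq:cs}
B(y,a)=(\pi_1(y)w\pi_2(a)\xi|\zeta)
\end{equation}
in which $\pi_1,\pi_2$ are $*$-representations; see \cite[Chapter~9]{er}. We have $\|B\|\leq\|B\|_{jcb}\leq\|B\|_h$. Write $B^t(a,y)=B(y,a)$.

\begin{theorem}\label{thm:gro}
Let $B$ be a bounded bilinear form on a pair of C$^*$-algebras.
\begin{enumerate}
\item \textup{(Haagerup \cite{haa}, following Pisier \cite{pis}.)} For finite families $(y_k)$ and $(a_k)$,
\[ \sum_k|B(y_k,a_k)|\leq\|B\| \Big(\Big\|\sum_k y_k^*y_k\Big\|+\Big\|\sum_k y_ky_k^*\Big\|\Big)^{1/2} \Big(\Big\|\sum_k a_k^*a_k\Big\|+\Big\|\sum_k a_ka_k^*\Big\|\Big)^{1/2}. \]
\item \textup{(Haagerup and Musat \cite{hm}, following Pisier and Shlyakhtenko \cite{ps}.)} If $\|B\|_{jcb}<\infty$, then $B=B_1+B_2$ where $\|B_1\|_h+\|B_2^t\|_h\leq2\|B\|_{jcb}$.
\end{enumerate}
\end{theorem}

Suppose now that our algebras are von Neumann algebras. Given a bounded form, we may take its normal part in the second variable, and then in the first. This operation is linear, and fixes the separately normal forms. For a form as in (\ref{eq:cs}), or its transpose, it replaces $\pi_1$ and $\pi_2$ by their normal parts. So if $B$ is separately normal, then we may take $\pi_1,\pi_2$ in (\ref{eq:cs}) to be normal, and $B_1,B_2$ in Theorem~\ref{thm:gro}(2) to be separately normal.

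\begin{lemma}\label{lem:square}
Let $A$ and $B$ be separately normal bilinear forms on $P_1\times P_2$ and $N_1\times N_2$ respectively, where all four algebras are von Neumann algebras. Suppose that $\|A\|_h,\|B\|_h\leq\kappa$ and $\|A\|_{jcb},\|B\|_{jcb}\leq\delta$. Then $A\otimes B$ extends uniquely to a separately normal form on $(P_1\vnten N_1)\times(P_2\vnten N_2)$, and this form has norm at most $12\kappa\delta$.
\end{lemma}
\begin{proof}
A separately normal form is determined by its values on elementary tensors, so such extensions are unique, and depend bilinearly on $A$ and $B$. Taking the tensor product of two expressions (\ref{eq:cs}), with normal representations, shows that the extension exists and that $\|A\otimes B\|\leq\|A\|_h\|B\|_h$. In the same way, $\|A\otimes B\|\leq\|A^t\|_h\|B^t\|_h$.

We may assume that $\delta\leq\kappa$. Write $A=A_1+A_2$ and $B=B_1+B_2$ as in Theorem~\ref{thm:gro}(2), with separately normal summands. Notice that $\|A_2\|_h,\|B_2\|_h\leq\kappa+2\delta$. In the identity
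\[ A\otimes B=A\otimes B_1+A_1\otimes B_2+A_2\otimes B_2, \]
apply the first of our estimates to the first two terms, and the second estimate to the last term. This gives
\[ \|A\otimes B\|\leq2\kappa\delta+2\delta(\kappa+2\delta)+4\delta^2\leq12\kappa\delta. \qedhere \]
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\xi\in\mc P$ be a unit vector, let $\zeta\in H$ and let $w\in\mc B(H)$. Then
\[ \big|\Tr\big((w^*K_{\xi,\zeta})^2\big)\big|\leq12\,\|w\|\,\|\zeta\|\,\|B_{w,\xi,\zeta}\|_{jcb}. \]
If the scaling group of $\G$ is trivial, then also
\[ \big|\Tr\big((w^*K_{\xi,\zeta})^2\big)\big|\leq2\,\|w\|\,\|\zeta\|\,\|B_{w,\xi,\zeta}\|. \]
\end{proposition}
\begin{proof}
Put $B=B_{w,\xi,\zeta}$, and let $\Omega=(1\otimes w^*)W(\xi\otimes\zeta)$, the vector which corresponds to $w^*K_{\xi,\zeta}$. The complex conjugate of our trace is $(\mc J\Omega|\Omega)$. Let $W'=\mc JW\mc J$, which lies in $J\hat MJ\vnten JMJ=\hat M\vnten M'$. As $J\xi=\xi$,
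\begin{equation}\label{eq:trace}
(\mc J\Omega|\Omega)=\big(W^*(Jw^*J\otimes w)W'(J\zeta\otimes\xi)\,\big|\,\xi\otimes\zeta\big).
\end{equation}
Define a form $A$ on $M\times\hat M$ by
\[ A(x,y)=(xJw^*JyJ\zeta|\xi)=B(Jy^*J,Jx^*J). \]
The first expression shows that $\|A\|_h\leq\|w\|\|\zeta\|$, and the same bound holds for $B$. The second shows that $\|A\|_{jcb}=\|B\|_{jcb}$, because the map $[x_{kl}]\mapsto[Jx_{lk}^*J]$ is isometric on matrices of every size, as is transposition on scalar matrices. The right hand side of (\ref{eq:trace}) is the value of $A\otimes B$ at the pair of unitaries $(W^*,W')$. So Lemma~\ref{lem:square} gives the first inequality.

Now let $(e_k)$ be an orthonormal basis of $H$, and set
\[ y_k=\lambda(\omega_{\xi,e_k})^*\in\hat M, \qquad a_k=(\omega_{J\zeta,JwJe_k}\otimes\iota)(W')=J(\iota\otimes\omega_{\zeta,wJe_k})(W)J\in M'. \]
Then
\[ W(\xi\otimes\zeta)=\sum_ke_k\otimes y_k^*\zeta, \qquad (Jw^*J\otimes w)W'(J\zeta\otimes\xi)=\sum_ke_k\otimes wa_k\xi, \]
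so (\ref{eq:trace}) equals $\sum_kB(y_k,a_k)$. As $W$ is unitary, $\sum_ky_ky_k^*=1$ and $\sum_ka_k^*a_k\leq\|w\|^2\|\zeta\|^2$. If the scaling group is trivial, then Lemma~\ref{lem:kac} shows that
\[ y_k=\lambda(\omega_{\hat J\xi,\hat Je_k}), \qquad a_k^*=J(\iota\otimes\omega_{J\zeta,JwJe_k})(W)J. \]
Hence also $\sum_ky_k^*y_k=1$ and $\sum_ka_ka_k^*\leq\|w\|^2\|\zeta\|^2$. The second inequality now follows from Theorem~\ref{thm:gro}(1).
\end{proof}

\subsection{A lower bound which is uniform under translation}

For a normal state $\omega$ on $M$, we extend $\Theta_\omega$ to $\mc B(H)$ by setting $\Theta_\omega(x)=(\omega\otimes\iota)(W^*(1\otimes x)W)$. This is a normal, unital, completely positive $\hat M'$-bimodule map.

We also need the relative modular operator. If $\xi\in\mc P$, then the operator
\begin{equation}\label{eq:d}
\Lambda(c)\mapsto Jc^*\xi \qquad (c\in\mathfrak n_\varphi)
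\end{equation}
has a positive self-adjoint closure $d$. For faithful $\omega_\xi$ this is the polar decomposition of the relative Tomita operator in the standard form, with $d=\nabla_{\omega_\xi,\varphi}^{1/2}$; see \cite[Sections~VIII.3 and~IX.1]{tak2}. In general, let $s\in M$ be the support of $\omega_\xi$, and add to $\omega_\xi$ a normal semifinite weight with support $1-s$ to obtain a faithful weight $\psi$. Then $s$ commutes with $\nabla_{\psi,\varphi}$, and $d=\nabla_{\psi,\varphi}^{1/2}s$.

\begin{proposition}\label{prop:lower}
Let $\alpha_0\in H$ be a unit vector, let $b\in\mathfrak n_\varphi$ with $\|\Lambda(b)\|\leq1$, and put $\alpha=Jb^*J\alpha_0$ and $\mu=\omega_{\alpha_0}\in L^1(\G)$. Let $\omega$ be any normal state on $M$, and let $\xi\in\mc P$ satisfy $\omega_\xi=\omega\mu$. Then, for $r\in\mc R$ and self-adjoint $z\in\mc B(H)$,
\[ \big|(\Theta_\omega(z)r\alpha|r\alpha)\big|^2\leq\|\alpha\|^2\,\Tr\big((r^*zK_{\xi,\zeta_r})^2\big). \]
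\end{proposition}
\begin{proof}
Let $d$ be the closure of (\ref{eq:d}). Let $\rho$ be the positive trace class operator with $\Tr(\rho x)=(\Theta_\omega(x)\alpha|\alpha)$ for $x\in\mc B(H)$, so that $\Tr(\rho)=\|\alpha\|^2$. We first claim that
\begin{equation}\label{eq:dom}
(\rho\eta|\eta)\leq\|d\eta\|^2 \qquad (\eta\in D(d)).
\end{equation}
It suffices to check this on the core $\Lambda(\mathfrak n_\varphi)$, so let $\eta=\Lambda(c)$. Write $\omega=\omega_\beta$, and for a unit vector $\gamma$ put $c_\gamma=(\omega_{\gamma,\beta}\otimes\iota)\Delta(c)$. Taking $x=\theta_{\eta,\eta}$ and using (\ref{eq:W}), we find that
\[ (\rho\eta|\eta)=\sup_{\|\gamma\|=1}\big|(W^*(\gamma\otimes\Lambda(c))|\beta\otimes\alpha)\big|^2=\sup_{\|\gamma\|=1}|(\Lambda(c_\gamma)|\alpha)|^2. \]
By (\ref{eq:right}), $(\Lambda(c_\gamma)|\alpha)=(J\Lambda(b)|c_\gamma^*\alpha_0)$. Since $c_\gamma c_\gamma^*\leq(\omega\otimes\iota)\Delta(cc^*)$, it follows that
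\[ |(\Lambda(c_\gamma)|\alpha)|^2\leq\mu(c_\gamma c_\gamma^*)\leq(\omega\mu)(cc^*)=\|c^*\xi\|^2=\|d\eta\|^2, \]
as claimed.

Write $K=K_{\xi,\zeta_r}$ and $x=r^*zr$. By (\ref{eq:K}) and Lemma~\ref{lem:smooth}(1), $K$ agrees with $rd$ on $\Lambda(\mathfrak n_\varphi)$, and hence on $D(d)$. Let $\chi_n$ be the spectral projection of $d$ for the set $\{0\}\cup[1/n,n]$, and put $d_n=d\chi_n$. Then $xd_n=r^*zK\chi_n$ is Hilbert--Schmidt. So is $xd_n^{1/2}$, as $d_n^{1/2}$ is the product of $d_n$ with a bounded function of $d$. Because $\chi_nr^*zK\chi_n\rightarrow r^*zK$ in the Hilbert--Schmidt norm $\|\cdot\|_2$, and $x=x^*$, we have
\begin{equation}\label{eq:selfpolar}
\Tr\big((r^*zK)^2\big)=\lim_n\Tr(xd_nxd_n)=\lim_n\|d_n^{1/2}xd_n^{1/2}\|_2^2.
\end{equation}

Let $\rho_n=\chi_n\rho\chi_n$. Then (\ref{eq:dom}) gives $\rho_n\leq d_n^2$, and so $\rho_n^{1/2}\leq d_n$. There is hence a contraction $v_n$ with $\rho_n^{1/4}=v_nd_n^{1/2}=d_n^{1/2}v_n^*$. By the Cauchy--Schwarz inequality,
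\[ |\Tr(\rho_nx)|=\big|\Tr\big(\rho_n^{1/2}\cdot\rho_n^{1/4}x\rho_n^{1/4}\big)\big|\leq\Tr(\rho)^{1/2}\,\|d_n^{1/2}xd_n^{1/2}\|_2. \]
Let $n\rightarrow\infty$ and use (\ref{eq:selfpolar}). As $r\in\hat M'$, we have $\Tr(\rho x)=(\Theta_\omega(z)r\alpha|r\alpha)$, and the result follows.
\end{proof}

\section{Characterising amenability}\label{sec:main}

\subsection{Separating the two sides of $p$}

We now combine the previous three sections.

\begin{proposition}\label{prop:main}
Suppose that one of the following holds:
\begin{itemize}
\item[(A)] there is $C$ such that (\ref{eq:hyp}) holds for all $n$;
\item[(B)] the scaling group of $\G$ is trivial, and there is $C$ such that (\ref{eq:hyp}) holds for $n=1$.
\end{itemize}
Then $\G$ is amenable.
\end{proposition}
\begin{proof}
Suppose not, and take $p$, $(\omega_i)$ and $Z$ from Proposition~\ref{prop:cut}. We shall show that $p\in\hat M'$. This is a contradiction, as $M\cap\hat M'=\C1$.

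For $w\in\mc B(H)$ and a unit vector $\xi$, let $\mc D(w,\xi)$ be the set of vectors of the form
\begin{equation}\label{eq:v}
v=(1\otimes s)^*\,y_{12}\,w_1\,a_{13}(\xi\otimes t).
\end{equation}
Here $y\in\hat M\otimes\Mat_m$ and $a\in M'\otimes\Mat_n$ are contractions, $s,t\in\C^m\otimes\C^n$ are unit vectors, and $1\otimes s$ is the map $\eta\mapsto\eta\otimes s$. In case (A) we allow all $m$ and $n$, and write $\|\cdot\|_\bullet$ for the norm $\|\cdot\|_{jcb}$. In case (B) we allow only $m=n=1$, and write $\|\cdot\|_\bullet$ for the usual norm of a bilinear form. In both cases $\mc D(w,\xi)$ is bounded by $\|w\|$, is invariant under the unit ball of $\hat M$, and satisfies
\begin{equation}\label{eq:norming}
\|B_{w,\xi,\zeta}\|_\bullet=\sup\{|(v|\zeta)|:v\in\mc D(w,\xi)\} \qquad (\zeta\in H).
\end{equation}

Let $u=(r,\mu)$ be a pair in which $r\in\mc R$ and $\mu$ is a normal state on $M$. Let $\xi_i^\mu\in\mc P$ be the vector which implements $\omega_i\mu$, and define
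\[ \mc D_i^+(u)=\mc D(pr,\xi_i^\mu), \qquad \mc D_i^-(u)=\mc D((1-p)r,\xi_i^\mu), \qquad \epsilon_i(u)=\|(\iota\otimes\omega_i\mu\nu_r)(Z)\|^{1/2}. \]
By Proposition~\ref{prop:cut}(2), $\epsilon_i(u)\rightarrow0$ for each $u$.

\medskip\noindent\emph{Step 1.} We claim that, for any pairs $u=(r,\mu)$ and $u'=(r',\mu')$, and any indices $i$ and $i'$,
\begin{equation}\label{eq:orth}
|(v|v')|\leq C\big(\epsilon_i(u)\|r'\|+\|r\|\epsilon_{i'}(u')\big) \qquad (v\in\mc D_i^+(u),\ v'\in\mc D_{i'}^-(u')).
\end{equation}
Write $v$ as in (\ref{eq:v}), with $w=pr$ and $\xi=\xi_i^\mu$. Write $v'$ in the same way using primed letters, with $w'=(1-p)r'$ and $\xi'=\xi_{i'}^{\mu'}$. Define
\[ \alpha:\C^n\rightarrow H\otimes\C^n, \qquad \alpha(e)=(w\otimes1)a(\xi\otimes e), \]
and similarly define $\beta:\C^{n'}\rightarrow H\otimes\C^{n'}$ from $w',a'$ and $\xi'$. Then $\|\alpha\|\leq\|r\|$ and $\|\beta\|\leq\|r'\|$. By Lemma~\ref{lem:smooth}(2),
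\[ (1\otimes w)^*\Delta(1-p)^2(1\otimes w)\leq(1\otimes r)^*Z(1\otimes r)\leq Y, \quad\text{where } Y=(\iota\otimes T_{\nu_r})(Z)\in M\vnten M. \]
The positive operator $Y_{12}$ commutes with the contraction $a_{23}$, so $a_{23}^*Y_{12}a_{23}\leq Y_{12}$. Therefore
\[ |\alpha|_{1-p}^2\leq\|(\iota\otimes\omega_\xi)(Y)\|=\epsilon_i(u)^2. \]
The other summand of $Z$ gives $|\beta|_p\leq\epsilon_{i'}(u')$ in the same way.

Tensor $\alpha$ with the identity of $\C^{n'}$, and $\beta$ with the identity of $\C^n$. This gives maps $\tilde\alpha,\tilde\beta:\C^n\otimes\C^{n'}\rightarrow H\otimes\C^n\otimes\C^{n'}$ which obey the same four estimates. Define $\omega:\hat M\rightarrow\Mat_n\otimes\Mat_{n'}$ by $\omega(x)=\tilde\beta^*(x\otimes1\otimes1)\tilde\alpha$. By Proposition~\ref{prop:split}, $\|\omega\|_{cb}$ is at most the right hand side of (\ref{eq:orth}). Notice that in case (B) this uses (\ref{eq:hyp}) only for scalar-valued maps. Working on $H\otimes\C^m\otimes\C^n\otimes\C^{m'}\otimes\C^{n'}$, we have
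\[ (v|v')=\big(a'^*_{15}\,w'^*_1\,y'^*_{14}\,y_{12}\,w_1\,a_{13}(\xi\otimes t\otimes s')\,\big|\,\xi'\otimes s\otimes t'\big). \]
This is the coefficient, at the unit vectors $t\otimes s'$ and $s\otimes t'$, of the matrix obtained by applying $\omega$ to the first leg of the contraction $y'^*_{14}y_{12}$. Hence $|(v|v')|\leq\|\omega\|_{cb}$, which proves (\ref{eq:orth}).

\medskip\noindent\emph{Step 2.} Consider all weak cluster points of all nets $(v_i')$ with $v_i'\in\mc D_i^-(u')$, as the pair $u'$ varies. Their closed linear span is invariant under $\hat M$, so the projection $q$ onto it lies in $\hat M'$. We claim that, for each $u=(r,\mu)$ and $\zeta\in H$,
\begin{equation}\label{eq:null}
\|B_{(1-p)r,\,\xi_i^\mu,\,(1-q)\zeta}\|_\bullet\rightarrow0, \qquad \|B_{pr,\,\xi_i^\mu,\,q\zeta}\|_\bullet\rightarrow0.
\end{equation}
For the first limit, use (\ref{eq:norming}) to choose $v_i'\in\mc D_i^-(u)$ with $|(v_i'|(1-q)\zeta)|$ at least half of the norm in question. This net is bounded, and all its weak cluster points lie in $qH$, so $(v_i'|(1-q)\zeta)\rightarrow0$.

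For the second, let $v'$ be one of the cluster points used to define $q$, arising from $u'=(r',\mu')$. Fix $i$, and pass to the limit along a subnet of the indices $i'$ in (\ref{eq:orth}). Together with (\ref{eq:norming}), this gives
\[ \|B_{pr,\xi_i^\mu,v'}\|_\bullet\leq C\epsilon_i(u)\|r'\|, \]
which tends to $0$. The vectors $\eta$ with $\|B_{pr,\xi_i^\mu,\eta}\|_\bullet\rightarrow0$ form a closed subspace of $H$, since this norm is at most $\|r\|\|\eta\|$. That subspace therefore contains $qH$, and (\ref{eq:null}) is proved.

\medskip\noindent\emph{Step 3.} Consider the self-adjoint operator
\[ z=p+q-1=qp-(1-q)(1-p). \]
As $q$ commutes with $\hat M$, we have $B_{zr,\xi,\zeta}=B_{pr,\xi,q\zeta}-B_{(1-p)r,\xi,(1-q)\zeta}$ for all $\xi$ and $\zeta$. So (\ref{eq:null}) and Proposition~\ref{prop:upper}, applied with $w=zr$ and $\zeta=\zeta_r$, show that
\[ \Tr\big((r^*zK_{\xi_i^\mu,\zeta_r})^2\big)\rightarrow0 \]
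for every $r\in\mc R$ and every normal state $\mu$. By Proposition~\ref{prop:lower}, and homogeneity, it follows that $(\Theta_{\omega_i}(z)\eta|\eta)\rightarrow0$ for all vectors of the form
\[ \eta=rJb^*J\alpha_0 \qquad (r\in\mc R,\ b\in\mathfrak n_\varphi,\ \alpha_0\in H). \]
These vectors form a dense subset of $H$, because $1$ is in the strong closure of both $\mc R$ and $\mathfrak n_\varphi^*$. On the other hand, $\Theta_{\omega_i}$ fixes $q$, so Proposition~\ref{prop:cut}(1) shows that $\Theta_{\omega_i}(z)\rightarrow z$ $\sigma$-weakly. Thus $(z\eta|\eta)=0$ on a dense set, and $z=0$. That is, $p=1-q\in\hat M'$, as required.
\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{thm:main}
For a locally compact quantum group $\G$, the following are equivalent:
\begin{enumerate}
\item $\G$ is amenable;
\item $j:C_0^u(\hat\G)^*\rightarrow\Mcb$ is a surjective complete isometry;
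\item $j$ is a complete isomorphism;
\item $j$ restricts to a complete isomorphism of $L^1(\hat\G)$ onto its image.
\end{enumerate}
\end{theorem}
\begin{proof}
That (1) implies (2) is Theorem~\ref{thm:crann}. Clearly (2) implies (3), and (3) implies (4). Condition (4) is condition (A) of Proposition~\ref{prop:main}, and so implies (1).
\end{proof}

\begin{theorem}\label{thm:kac}
Let $\G$ be a locally compact quantum group with trivial scaling group, for example a Kac algebra. The following are equivalent:
\begin{enumerate}
\item $\G$ is amenable;
\item every member of $\Mcb$ is a linear combination of completely positive left multipliers;
\item every member of the norm closure of $j(L^1(\hat\G))$ in $\Mcb$ is such a linear combination;
\item $j(L^1(\hat\G))$ is closed in $\Mcb$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:daws}, the span of the completely positive multipliers is the image of $j$. So (1) implies (2) by Theorem~\ref{thm:crann}, and clearly (2) implies (3). If (3) holds, then $j^{-1}$ is defined on the closure of $j(L^1(\hat\G))$, and is bounded there by the Closed Graph Theorem. So $j$ is bounded below on $L^1(\hat\G)$, which gives (4). Finally, (4) is condition (B) of Proposition~\ref{prop:main}, and so implies (1).
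\end{proof}

Specialising to the case $M=L^\infty(G)$ gives Losert's theorem.

\begin{corollary}
A locally compact group $G$ is amenable if and only if $B(G)=M_{cb}A(G)$, if and only if $A(G)$ is closed in $M_{cb}A(G)$.
\end{corollary}

For a general quantum group, the matrix norms in Theorem~\ref{thm:main} can be supplied by a compact group. This device goes back to \cite{dch}.

\begin{corollary}\label{cor:su2}
Let $\G$ be any locally compact quantum group, and let $\mathbb K=\G\times SU(2)$. Then $\G$ is amenable if and only if every completely bounded left multiplier of $L^1(\hat{\mathbb K})$ is a linear combination of completely positive left multipliers.
\end{corollary}
\begin{proof}
If $\G$ is amenable then so is $\mathbb K$, and Theorems~\ref{thm:daws} and~\ref{thm:crann} apply.

For the converse, Theorem~\ref{thm:daws} and the Open Mapping Theorem give $C$ such that the norm of $L^1(\hat{\mathbb K})=L^1(\hat\G)\proten A(SU(2))$ is at most $C$ times the completely bounded multiplier norm. Let $F$ be $L^1(\hat\G)$ with the matrix norms which it inherits from $\Mcb$. For each $n$, the algebra $\Mat_n$ is a direct summand of the group von Neumann algebra of $SU(2)$, and so $L^1(\hat\G)\proten(\Mat_n)_*$ sits isometrically in $L^1(\hat{\mathbb K})$. Taking tensor products of completely bounded maps is jointly completely contractive. Hence, on this subspace, the completely bounded multiplier norm is dominated by the norm of $F\proten(\Mat_n)_*$. So the formal identity
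\[ F\proten(\Mat_n)_*\rightarrow L^1(\hat\G)\proten(\Mat_n)_* \]
has norm at most $C$, as does its adjoint $\Mat_n(\hat M)\rightarrow\Mat_n(F^*)$. As $n$ was arbitrary, the identity map $F\rightarrow L^1(\hat\G)$ is completely bounded. This is condition (4) of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
We have not been able to prove Theorem~\ref{thm:kac} without the hypothesis on the scaling group. That hypothesis was used only in the last part of Proposition~\ref{prop:upper}, to bound $\sum_ky_k^*y_k$ and $\sum_ka_ka_k^*$. When the antipode is unbounded we have no bound for these sums which is uniform in $\xi$, and we rely instead on Lemma~\ref{lem:square}, which requires the jointly completely bounded norm.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bmo} J. Bannon, A. Marrakchi, N. Ozawa, Full factors and co-amenable inclusions, \emph{Comm. Math. Phys.} 378 (2020), 1107--1121.

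\bibitem{boz} M. Bo\.zejko, Positive definite bounded matrices and a characterization of amenable groups, \emph{Proc. Amer. Math. Soc.} 95 (1985), 357--360.

\bibitem{ce} M.-D. Choi, E.\,G. Effros, Injectivity and operator spaces, \emph{J. Funct. Anal.} 24 (1977), 156--209.

\bibitem{crann} J. Crann, Inner amenability and approximation properties of locally compact quantum groups, \emph{Indiana Univ. Math. J.} 68 (2019), 1721--1766. arXiv:1709.01770.

\bibitem{daws} M. Daws, Completely positive multipliers of quantum groups, \emph{Internat. J. Math.} 23 (2012), 1250132.

\bibitem{dkv} M. Daws, J. Krajczok, C. Voigt, The approximation property for locally compact quantum groups, \emph{Adv. Math.} 438 (2024), 109452. arXiv:2305.04894.

\bibitem{dch} J. De Canni\`ere, U. Haagerup, Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups, \emph{Amer. J. Math.} 107 (1985), 455--500.

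\bibitem{er} E.\,G. Effros, Z.-J. Ruan, \emph{Operator spaces}, Oxford University Press, 2000.

\bibitem{haa} U. Haagerup, The Grothendieck inequality for bilinear forms on C$^*$-algebras, \emph{Adv. Math.} 56 (1985), 93--116.

\bibitem{hm} U. Haagerup, M. Musat, The Effros--Ruan conjecture for bilinear forms on C$^*$-algebras, \emph{Invent. Math.} 174 (2008), 139--163.

\bibitem{ham} M. Hamana, Injective envelopes of C$^*$-dynamical systems, \emph{T\^ohoku Math. J.} 37 (1985), 463--487.

\bibitem{hnr} Z. Hu, M. Neufang, Z.-J. Ruan, Completely bounded multipliers over locally compact quantum groups, \emph{Proc. London Math. Soc.} 103 (2011), 1--39.

\bibitem{jnr} M. Junge, M. Neufang, Z.-J. Ruan, A representation theorem for locally compact quantum groups, \emph{Internat. J. Math.} 20 (2009), 377--400.

\bibitem{kksv} M. Kalantar, P. Kasprzak, A. Skalski, R. Vergnioux, Noncommutative Furstenberg boundary, \emph{Anal. PDE} 15 (2022), 795--842. arXiv:2002.09657.

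\bibitem{kr} J. Kraus, Z.-J. Ruan, Multipliers of Kac algebras, \emph{Internat. J. Math.} 8 (1997), 213--248.

\bibitem{kv} J. Kustermans, S. Vaes, Locally compact quantum groups, \emph{Ann. Sci. \'Ecole Norm. Sup.} 33 (2000), 837--934.

\bibitem{kvvn} J. Kustermans, S. Vaes, Locally compact quantum groups in the von Neumann algebraic setting, \emph{Math. Scand.} 92 (2003), 68--92.

\bibitem{los} V. Losert, Properties of the Fourier algebra that are equivalent to amenability, \emph{Proc. Amer. Math. Soc.} 92 (1984), 347--354.

\bibitem{mar} A. Marrakchi, On the weak relative Dixmier property, \emph{Proc. London Math. Soc.} 122 (2021), 118--123.

\bibitem{pis} G. Pisier, Grothendieck's theorem for noncommutative C$^*$-algebras, with an appendix on Grothendieck's constants, \emph{J. Funct. Anal.} 29 (1978), 397--415.

\bibitem{ps} G. Pisier, D. Shlyakhtenko, Grothendieck's theorem for operator spaces, \emph{Invent. Math.} 150 (2002), 185--217.

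\bibitem{sw} K. Sait\^o, J.\,D.\,M. Wright, \emph{Monotone complete C$^*$-algebras and generic dynamics}, Springer, 2015.

\bibitem{tak2} M. Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\bibitem{wor} S.\,L. Woronowicz, Selfpolar forms and their applications to the C$^*$-algebra theory, \emph{Rep. Math. Phys.} 6 (1974), 487--495.

\end{thebibliography}

\end{document}
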